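\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}

\title[Change of rings for (SAC) and (ARC)]{On change of rings for the Auslander-Reiten conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Kumashiro, and Sarkar proved that the symmetric Auslander condition (SAC) and the Auslander-Reiten condition (ARC) descend along local homomorphisms of finite flat dimension. We give one short proof for both conditions. It uses only long exact sequences and minimal free resolutions, in place of restricted flat dimension, depth estimates, and derived categories. We also give elementary proofs of their theorems on passing from $R$ to $R/xR$, where $x$ is a non-zerodivisor, and to $R/Q^\ell$, where $R$ is Gorenstein and $Q$ is generated by a regular sequence. In the last case the new argument removes the upper bound on $\ell$.
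\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following conditions on a commutative Noetherian local ring $R$, in which $M$ ranges over the finitely generated $R$-modules.

\begin{condition}\leavevmode
\begin{enumerate}
\item[{\bf (ARC):}] $\Ext_R^{>0}(M,M\oplus R)=0$ implies that $M$ is free.
\item[{\bf (SAC):}] $\Ext_R^{>0}(M,R)=0=\Ext_R^{\gg0}(M,M)$ implies $\Ext_R^{>0}(M,M)=0$.
\item[{\bf (SACC):}] The implication in (SAC) holds whenever $M$ has constant rank.
\end{enumerate}
\end{condition}

The first is the {\it Auslander-Reiten condition}, which comes from the conjecture in \cite{AR}. The {\it symmetric Auslander condition} (SAC) and its variant (SACC) were introduced by Celikbas and Takahashi, who showed that (SAC) is equivalent to the generalized Auslander-Reiten condition (GARC) (\cite[Theorem 4.8]{CT}). Dey, Kumashiro, and Sarkar \cite{DKS} then determined how these conditions behave under several changes of rings. Our aim is to reprove their main theorems by simpler means. No result of \cite{CT} or \cite{DKS} is assumed.

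Section \ref{sec2} contains the two short lemmas on which everything rests, and a proof of the following.

\begin{thm}[Theorem \ref{ascent}; {\cite[Theorem 1.2]{DKS}}]\label{A}
Let $x$ be a non-zerodivisor in the maximal ideal of $R$. Then {\rm (SACC)} for $R$ implies {\rm (SAC)} for $R/xR$.
\end{thm}

The proof in \cite{DKS} relies on the change of rings long exact sequence for $\Ext$ and on \cite[Corollary 4.6]{CT}. We need neither.

Section \ref{sec3} is devoted to the central result, the descent theorem.

\begin{thm}[Theorem \ref{descent}; {\cite[Theorem 1.3]{DKS}}]\label{B}
For a local homomorphism $R\to S$ with $\fd_RS<\infty$, each of {\rm (SAC)} and {\rm (ARC)} passes from $S$ to $R$.
\end{thm}

The case $S=R/xR$ is \cite[Theorem 4.5(1)]{CT}. The assertion on (SAC) is also covered by \cite[Theorem 6.4]{AINSW}, where the proof is omitted; the model there is an argument with complexes for the analogous condition on $\Tor$. The proof in \cite{DKS} uses the restricted flat dimension and its expression through depths (\cite[(5.3.6)]{Ch}), tensor evaluation in the derived category, and the equivalence with (GARC). For (ARC) it needs a second base change result, based on a depth estimate for $\Hom$ modules at every prime.

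We keep the outline of \cite{CT,DKS}, which is to pass to a syzygy and then tensor with $S$. All the tools just listed are replaced by one observation. If $N$ is $\Tor$-independent of $S$, then a flat resolution of $S$ turns into a finite {\it left} resolution of $N\otimes_RS$, and the vanishing of $\Ext_R^{>n}(M,-)$ passes along such a resolution with no change in $n$. Thus (ARC) is just the case $n=0$ of the argument for (SAC).

In Section \ref{sec4}, the same device is applied to a resolution that does not terminate.

\begin{thm}[Corollary \ref{powers}]\label{C}
Let $R$ be Gorenstein, let $Q$ be generated by a regular sequence, and let $\ell>0$ be arbitrary. Then {\rm (SAC)} for $R$ and {\rm (SAC)} for $R/Q^\ell$ are equivalent.
\end{thm}

In \cite[Theorem 4.8]{DKS}, as in Kumashiro's earlier result on (ARC) (\cite[Theorem 2.6]{K}), the passage from $R$ to $R/Q^\ell$ requires $\ell$ to be at most the length of the sequence. This bound comes from an estimate with binomial coefficients, which we replace by a splitting.

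\begin{convention}
Rings are commutative, Noetherian, and local. As in \cite{DKS}, homomorphisms between them are local. We write $\Omega^d M$ for the $d$th syzygy of $M$ in a minimal free resolution. A module $M$ has {\it constant rank} if there is an $r$ with $M_\p\cong R_\p^{\oplus r}$ for all associated primes $\p$ of $R$. For $n\ge0$, let $\A_n(R)$ be the class of finitely generated $R$-modules $M$ with
\[
\Ext_R^{>0}(M,R)=0\qquad\text{and}\qquad\Ext_R^{>n}(M,M)=0,
\]
and set $\A(R)=\bigcup_{n\ge0}\A_n(R)$. So (ARC) says that the modules in $\A_0(R)$ are free, and (SAC) says that $\A(R)=\A_0(R)$.
\end{convention}

\section{Syzygies, (SAC), and (SACC)}\label{sec2}

Both lemmas below are standard. The use of $M\oplus M'$ in the first is taken from the proof of \cite[Theorem 4.8]{CT}.

\begin{lem}\label{syz}
Let $M\in\A_n(R)$, and let $0\to M'\to F\to M\to0$ be exact with $F$ free of finite rank.
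\begin{enumerate}[\rm(1)]
\item $M'\in\A_n(R)$ and $M\oplus M'\in\A(R)$.
\item If $M'$ is free, then so is $M$.
\item If $R$ satisfies {\rm (SAC)}, or if $R$ satisfies {\rm (SACC)} and $M$ has constant rank, then $M$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For $i>0$ we have $\Ext_R^i(M',M\oplus R)\cong\Ext_R^{i+1}(M,M\oplus R)$ and
\[
\Ext_R^i(M',M')\cong\Ext_R^{i+1}(M,M')\cong\Ext_R^i(M,M),
\]
the last because $\Ext_R^{>0}(M,F)=0$. These isomorphisms give both assertions.

(2), (3): It is enough to see that $\Ext_R^1(M,M')=0$, for then the sequence splits. In (2) this follows from $\Ext_R^1(M,R)=0$. In (3), apply (SAC) or (SACC) to $M\oplus M'$, which has constant rank whenever $M$ does.
\end{proof}

\begin{lem}\label{base}
Let $R\to S$ be a local homomorphism and $M$ a finitely generated $R$-module with $\Tor^R_{>0}(M,S)=0$. Then $\Ext_S^i(M\otimes_RS,Y)\cong\Ext_R^i(M,Y)$ for all $i$ and all $S$-modules $Y$. If $M\otimes_RS$ is free over $S$, then $M$ is free over $R$.
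\end{lem}

\begin{proof}
Let $F_\bullet$ be a minimal free resolution of $M$. Then $F_\bullet\otimes_RS$ resolves $M\otimes_RS$, and it is minimal since the homomorphism is local. The first assertion follows from $\Hom_S(F_\bullet\otimes_RS,Y)\cong\Hom_R(F_\bullet,Y)$. If $M\otimes_RS$ is free, then $F_1\otimes_RS=0$, so $F_1=0$.
\end{proof}

The sequences \eqref{two} below appear in the proof of \cite[Theorem 4.5(2)]{CT}, where the first one is shown to split under stronger hypotheses. The point here is that no splitting is needed.

\begin{thm}\label{ascent}
Let $x$ be a non-zerodivisor in the maximal ideal of $R$. Then {\rm (SACC)} for $R$ implies {\rm (SAC)} for $R/xR$.
\end{thm}

\begin{proof}
Write $\ol N=N/xN$ for an $R$-module $N$. Let $M\in\A(\ol R)$, and write $M=F/L$ with $F$ a free $R$-module of finite rank. Then $xF\subseteq L$ and $xF/xL\cong M$. With $M'=L/xF$, we get exact sequences of $\ol R$-modules
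\begin{equation}\label{two}
0\to M\to\ol L\to M'\to0,\qquad 0\to M'\to\ol F\to M\to0.
\end{equation}
By Lemma \ref{syz}(1), the second gives $M\oplus M'\in\A(\ol R)$. The first then gives $\ol L\in\A(\ol R)$.

Since $x$ is regular on $R$ and on $L$, we have $\Tor_{>0}^R(L,\ol R)=0$. So Lemma \ref{base} yields, for $N=R$ and for $N=L$, exact sequences
\[
\Ext_R^i(L,N)\xrightarrow{\ x\ }\Ext_R^i(L,N)\longrightarrow\Ext_{\ol R}^i(\ol L,\ol N).
\]
By Nakayama's lemma, $L\in\A(R)$. Moreover $L$ has constant rank, because $xF\subseteq L\subseteq F$ and $x$ lies in no associated prime of $R$. Hence $L$ is free by Lemma \ref{syz}(3).

Now both middle terms in \eqref{two} are free, so $\Ext^i_{\ol R}(M,M)\cong\Ext^{i+2}_{\ol R}(M,M)$ for all $i>0$. These modules vanish for $i\gg0$, and therefore for all $i>0$.
\end{proof}

\section{Descent under finite flat dimension}\label{sec3}

We come to the main theorem. Its proof uses only Lemmas \ref{syz} and \ref{base}.

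\begin{thm}\label{descent}
Let $R\to S$ be a local homomorphism with $\fd_RS<\infty$.
\begin{enumerate}[\rm(1)]
\item {\rm (SAC)} for $S$ implies {\rm (SAC)} for $R$.
\item {\rm (ARC)} for $S$ implies {\rm (ARC)} for $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M\in\A_n(R)$, where $n$ is arbitrary in (1) and $n=0$ in (2). We show that $M$ is free. Take a flat resolution $0\to P_d\to\cdots\to P_0\to S\to0$ over $R$. By Lemma \ref{syz}(1) and (2), we may replace $M$ by $\Omega^dM$, and so assume that $\Tor_{>0}^R(M,S)=0$.

Let $(N,m)$ be either $(R,0)$ or $(M,n)$. Since $\Tor_{>0}^R(N,S)=0$, the sequence
\begin{equation}\label{res}
0\to N\otimes_RP_d\to\cdots\to N\otimes_RP_0\to N\otimes_RS\to0
\end{equation}
is exact. Since $P_j$ is flat and $M$ has a resolution by free modules of finite rank,
\[
\Ext_R^i(M,N\otimes_RP_j)\cong\Ext_R^i(M,N)\otimes_RP_j=0\qquad\text{for } i>m.
\]
If $\Ext_R^{>m}(M,-)$ vanishes on a module $Y$ and on a submodule $X$, then it vanishes on $Y/X$, by the exact sequence
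\[
\Ext_R^i(M,Y)\to\Ext_R^i(M,Y/X)\to\Ext_R^{i+1}(M,X).
\]
Applying this along \eqref{res} from left to right, we get $\Ext_R^{>m}(M,N\otimes_RS)=0$.

By Lemma \ref{base}, the two choices of $(N,m)$ say exactly that $M\otimes_RS\in\A_n(S)$. So $M\otimes_RS$ is free, by Lemma \ref{syz}(3) in case (1) and by (ARC) in case (2). By Lemma \ref{base} again, $M$ is free.
\end{proof}

We recover \cite[Corollaries 2.5 and 2.6]{DKS}, and with them the answer to \cite[Question 4.9]{CT}.

\begin{cor}\label{equiv}
For a non-zerodivisor $x$ in the maximal ideal of $R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ satisfies {\rm (SAC)}.
\item $R$ satisfies {\rm (SACC)}.
\item $R/xR$ satisfies {\rm (SAC)}.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial, (2) $\Rightarrow$ (3) is Theorem \ref{ascent}, and (3) $\Rightarrow$ (1) is Theorem \ref{descent}(1) with $S=R/xR$.
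\end{proof}

\section{(SAC) modulo powers of an ideal}\label{sec4}

The proof of Theorem \ref{descent} used a resolution of $S$ that terminates. Here we use one in which two copies of $S$ reappear. The following lemma is in the spirit of the theorem of Dao, Kobayashi, and Takahashi that the residue field of a Burch ring of depth zero is a summand of its own second syzygy (\cite[Theorem 4.1]{DKT}).

\begin{lem}\label{split}
Let $I=(x_1,\dots,x_c)$ be a proper ideal of $R$ and $\ell>0$. Put $S=R/I$ and $T=R/I^\ell$, and define $Z$ by the exact sequence
\begin{equation}\label{Z}
0\to Z\to T^{\oplus c}\xrightarrow{(x_1,\dots,x_c)}T\to S\to0.
\end{equation}
If $I^\ell/I^{\ell+1}$ maps onto $S^{\oplus2}$, then $S^{\oplus2}$ is a direct summand of $Z$.
\end{lem}

\begin{proof}
The rule $(a_j)\mapsto\sum_ja_jx_j$ gives a well-defined map $Z\to I^\ell/I^{\ell+1}$. It is already surjective on the submodule $W=(I^{\ell-1}/I^\ell)^{\oplus c}$ of $Z$. Since $W$ is an $S$-module, the composite $Z\to I^\ell/I^{\ell+1}\to S^{\oplus2}$ has a section with values in $W$.
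\end{proof}

The plan of the next proof, including the passage from $\Ext$ to $\Tor$ by duality, follows \cite[Theorem 2.6]{K}. The new ingredient is Lemma \ref{split}.

\begin{thm}\label{ideal}
Let $I$ be a proper ideal of $R$ such that $R/I$ is Gorenstein and satisfies {\rm (SAC)}. If $\ell>0$ and $I^\ell/I^{\ell+1}$ maps onto $(R/I)^{\oplus2}$, then $R/I^\ell$ satisfies {\rm (SAC)}.
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{split}. We first show that, for finitely generated $T$-modules $M$ and $N$,
\begin{equation}\label{claim}
\Tor^T_{>0}(N,S)=0=\Ext_T^{\gg0}(M,N)\quad\Longrightarrow\quad\Ext_T^{\gg0}(M,N\otimes_TS)=0.
\end{equation}
Indeed, \eqref{Z} stays exact after tensoring with $N$, so
\[
\Ext_T^i(M,N\otimes_TS)\cong\Ext_T^{i+2}(M,N\otimes_TZ)\qquad\text{for } i\gg0.
\]
Let $e_i$ be the minimal number of generators of the left-hand side. By Lemma \ref{split}, $e_i\ge2e_{i+2}$ for $i\gg0$. This forces $e_i=0$ for $i\gg0$, which proves \eqref{claim}.

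Let $M\in\A(T)$. Taking $N=T$ in \eqref{claim} gives $\Ext_T^{\gg0}(M,S)=0$. Let $y_1,\dots,y_r$ be a maximal regular sequence of $S$, and put $S_j=S/(y_1,\dots,y_j)$. The exact sequences
\[
0\to S_{j-1}\xrightarrow{y_j}S_{j-1}\to S_j\to0
\]
show that $\Ext_T^{\gg0}(M,S_r)=0$. The ring $S_r$ is Artinian and self-injective, so $\Hom_{S_r}(-,S_r)$ is exact and faithful, and
\[
\Ext_T^i(M,S_r)\cong\Hom_{S_r}(\Tor_i^T(M,S_r),S_r).
\]
Hence $\Tor^T_{\gg0}(M,S_r)=0$. The same exact sequences and Nakayama's lemma now give $\Tor^T_{\gg0}(M,S)=0$.

To show that $M$ is free, we may replace it by a high syzygy, by Lemma \ref{syz}(1) and (2). Then $\Tor^T_{>0}(M,S)=0=\Ext_T^{>0}(M,S)$. By \eqref{claim} with $N=M$ and by Lemma \ref{base}, we have $M\otimes_TS\in\A(S)$. So $M\otimes_TS$ is free by Lemma \ref{syz}(3), and $M$ is free by Lemma \ref{base}.
\end{proof}

\begin{cor}\label{powers}
Let $R$ be Gorenstein, and let $Q$ be generated by a regular sequence $x_1,\dots,x_c$ with $c\ge1$. The following are equivalent.
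\begin{enumerate}[\rm(1)]
\item $R$ satisfies {\rm (SAC)}.
\item $R/Q^\ell$ satisfies {\rm (SAC)} for every $\ell>0$.
\item $R/Q^\ell$ satisfies {\rm (SAC)} for some $\ell>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Recall that $Q^j/Q^{j+1}$ is a free $R/Q$-module of rank $\binom{j+c-1}{j}$ for all $j\ge0$ (\cite[Theorem 1.1.8]{BH}).

(1) $\Rightarrow$ (2): If $c=1$, apply Theorem \ref{ascent} to $x_1^\ell$. If $c\ge2$, then $Q^\ell/Q^{\ell+1}$ has rank at least two. The ring $R/Q$ is Gorenstein, and it satisfies (SAC) by repeated use of Theorem \ref{ascent}. So Theorem \ref{ideal} applies.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): The module $R/Q^\ell$ has a finite filtration by free $R/Q$-modules, and $\pd_RR/Q=c$. Hence $\fd_RR/Q^\ell<\infty$, and Theorem \ref{descent}(1) applies.
\end{proof}

\end{document}
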